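\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\per}{per}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Pairwise monochromatic factorisations of words and eventual periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wojcik and Zamboni proved that an infinite word $x$ is periodic exactly when it has a monochromatic factorisation for every $2$-colouring of the finite words. Ivan, Leader and Zamboni then proved that $x$ is eventually periodic exactly when, for every finite colouring, some suffix of $x$ has a factorisation $u_1u_2\cdots$ in which all the products $u_{i_1}\cdots u_{i_k}$ with $i_1<\cdots<i_k$ have the same colour. We show that two colours suffice for this characterisation, that only products of at most two terms are needed, and that gaps of any prescribed size may be left between the terms. Precisely, if $x$ is not eventually periodic and $h:\nats\to\nats$ is any function, then there is a $2$-colouring for which one cannot write $x=g_0u_1g_1u_2g_2\cdots$ with $|g_j|\le h(|u_1\cdots u_j|)$ for all large $j$ and with all the words $u_i$ and $u_iu_j$ $(i<j)$ of one colour. The case of bounded gaps answers a question of Ivan, Leader and Zamboni. The statement becomes false if one omits the words $u_i$, the words $u_iu_j$, or the bound on the gaps. We also express the result in terms of ultrafilters.
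\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\A$ be a non-empty alphabet, finite or infinite. We write $\A^+$ for the set of non-empty finite words over $\A$, $\A^*$ for $\A^+$ together with the empty word, and $\A^\nats$ for the set of infinite words. An infinite word is {\it periodic} if it has the form $u^\omega=uuu\cdots$, {\it eventually periodic} if it has a periodic suffix, and {\it aperiodic} if it has none. Answering a question of Brown and of Zamboni, Wojcik and Zamboni \cite{WZ} showed that $x\in\A^\nats$ is periodic if and only if, for every colouring $\varphi:\A^+\to\{0,1\}$, there is a factorisation $x=u_1u_2\cdots$ whose terms all have the same colour.

To recognise eventual periodicity one must allow passage to a suffix, and then ask more of the factorisation. Call $u_1u_2\cdots$ {\it super-monochromatic} if all the products $u_{i_1}\cdots u_{i_k}$ with $k\ge1$ and $i_1<\cdots<i_k$ have the same colour. Ivan, Leader and Zamboni \cite{ILZ} proved that $x$ is eventually periodic if and only if, for every {\it finite} colouring of $\A^+$, some suffix of $x$ has a super-monochromatic factorisation. This leaves the following problem, whose second part is raised, for finite colourings, in the last section of \cite{ILZ}.

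\begin{question}\label{Q}
Let $x\in\A^\nats$ be aperiodic. Is there a $2$-colouring of $\A^+$ for which no suffix of $x$ has a super-monochromatic factorisation? Is there a colouring which still works when bounded gaps are allowed between the terms?
\end{question}

Two examples show where the difficulty lies. If the letters of $x$ are pairwise distinct, colour a word according to whether or not it is a factor of $x$. This works, because $u_1$ is a factor and $u_1u_3$ is not. Now let $x=0110100110010110\cdots$ be the Thue-Morse word, and cut it as $x=u_1u_2\cdots$ so that $|u_1\cdots u_n|=4^{n-1}$. Then $u_1\cdots u_n$ is a suffix of $u_{n+1}$ for each $n$. It follows that every product $u_{i_1}\cdots u_{i_k}$ is a factor of $x$, and the same colouring fails.

The colouring of \cite{WZ} also fails, and does so for every aperiodic word. It colours $u$ according to whether $ux$ is lexicographically smaller or larger than $x$, so both colour classes are closed under concatenation. But for any word and any finite colouring, Ramsey's theorem gives a suffix $u_1u_2\cdots$ in which all the {\it consecutive} products $u_iu_{i+1}\cdots u_j$ have the same colour. This fact goes back to Sch\"utzenberger; see \cite{DZ}.

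Partial answers to Question~\ref{Q} were given by Wojcik \cite{W}, who studied the theorem of \cite{ILZ} while it was still a conjecture. He found suitable $2$-colourings for the Zimin word and the period-doubling word, and a $3$-colouring for words which do not contain arbitrarily long squares. The general proof in \cite{ILZ} reduces the problem to one about alternating sums of integers, which is solved by an analysis of binary carries. It uses many colours, and it relies on merging consecutive terms into longer ones. Merging is not available if there are gaps, or if only short products are controlled.

We answer both parts of Question~\ref{Q} affirmatively, in a stronger form. A {\it gapped factorisation} of $x$ is an expression
\[x=g_0u_1g_1u_2g_2\cdots,\qquad u_j\in\A^+,\quad g_j\in\A^*,\]
with {\it terms} $u_j$ and {\it gaps} $g_j$. Given $h:\nats\to\nats$, we call it an {\it $h$-factorisation} if $|g_j|\le h(|u_1\cdots u_j|)$ for all sufficiently large $j$. Thus an ordinary factorisation of a suffix is an $h$-factorisation for every $h$. A gapped factorisation is {\it pairwise monochromatic} if all the words $u_i$ and all the words $u_iu_j$ with $i<j$ have the same colour.

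\begin{thm}\label{M}
Let $x\in\A^\nats$ and let $h:\nats\to\nats$ be any function. Then $x$ is eventually periodic if and only if, for every $2$-colouring $\varphi:\A^+\to\{0,1\}$, the word $x$ has a pairwise monochromatic $h$-factorisation.
\end{thm}

In particular, the characterisation of \cite{ILZ} holds with two colours, and a single $2$-colouring deals with all bounded gaps at once. The number of colours is clearly least possible, and Remark~\ref{sharp} shows that none of the three requirements on the factorisation can be dropped.

The proof does not use the results of \cite{WZ} or \cite{ILZ}, but it owes several ideas to earlier work. Locating a long factor of an aperiodic word by its first occurrence is a device used in \cite{DZ,W,ILZ}. The idea of forcing each term to be a suffix of the later ones, and that of comparing the end of a factor with what precedes it in $x$, appear in \cite{W}. Colouring long intervals alternately to force rapid growth is standard in Ramsey theory (compare \cite{EG}).

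Section~2 contains the proof and its consequences. In Section~3 we restate Theorem~\ref{M} in terms of ultrafilters on $\A^+$, as was done for periodic words in \cite{WZ}.

\section{Proof of Theorem~\ref{M} and applications}

We first fix notation. Let $\nats=\{0,1,2,\dots\}$ and $x=x_0x_1x_2\cdots$. We put $x[a,d)=x_a\cdots x_{d-1}$, and say that this word occurs at {\it position} $a$. An integer $p\ge1$ is a {\it period} of a finite word $w$ if any two letters of $w$ at distance $p$ are equal, and $\per(w)$ is the least period of $w$. Thus $\per(w)\le\max(1,|w|)$, and $\per(v)\le\per(w)$ when $v$ is a factor of $w$. If $y$ is non-empty and $v$ is a suffix of both $z$ and $zy$, then $|y|$ is a period of $v$. In particular, a word occurring in $x$ at two positions $p$ apart has period $p$.

A {\it square} is a word $vv$ with $v$ non-empty. We use the standard facts \cite{Lo} that commuting words are powers of the same primitive word, and that a primitive word $\rho$ occurs in $\rho^e$ only at positions divisible by $|\rho|$.

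\begin{proof}[Proof of Theorem~\ref{M}]
Suppose first that $x=v\rho^\omega$, and let $\varphi$ be a finite colouring. By Hindman's theorem \cite{H}, there are positive integers $e_1<e_2<\cdots$ such that $e\mapsto\varphi(\rho^e)$ is constant on the non-empty finite sums of distinct $e_i$. Then $\rho^{e_1}\rho^{e_2}\cdots$ is a super-monochromatic factorisation of a suffix of $x$.

From now on $x$ is aperiodic, and we construct a $2$-colouring with no pairwise monochromatic $h$-factorisation. By enlarging $h$, we may assume that it is non-decreasing.

We may also assume that $\A=\{0,1\}$. Indeed, some map $\pi:\A\to\{0,1\}$, applied letter by letter, sends $x$ to an aperiodic word. If $x$ contains finitely many letters, the indicator function of one of them will do. Otherwise $x$ has uncountably many images $\pi(x)$, and only countably many binary words are eventually periodic. If $\varphi$ is a suitable colouring for $\pi(x)$, then $\varphi\circ\pi$ is suitable for $x$.

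The colouring will have two parts. Most words are coloured according to their length, which forces some terms to be extremely long compared with their position in $x$. Such a term, and its products with earlier terms, lie in a sparse set of {\it special} words. These are coloured by a second rule, which leads to a contradiction.

\medskip\noindent{\it Scales and anchors.}
Choose a strictly increasing function $F$ from the positive integers to themselves such that, for every $n\ge 1$,
\begin{equation}\label{F1}
F(n)\ge 10n+2^n\bigl(n+h(n2^n)\bigr)
\end{equation}
and
\begin{equation}\label{F2}
\per(x[a,d))>2n\quad\text{whenever } a\le 2n \text{ and } d-a\ge F(n)/4.
\end{equation}
Condition \eqref{F2} can be met because no suffix of $x$ is periodic.

We say that a word $w$ is {\it $n$-anchored at $d$} if $|w|\ge F(n)$ and $w=t\,x[a,d)$ with $|t|\le n$ and $a\le n$. It is {\it anchored at $d$} if this holds for some $n\geq 1$.

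\begin{lemma}\label{anchor}
\begin{enumerate}
\item[(a)] An $n$-anchored word has least period greater than $2n$.
\item[(b)] A word is anchored at no more than one $d$.
\item[(c)] For given $n$ and $d$, at most one square is $n$-anchored at $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{F2} applied to $x[a,d)$. For the rest, note that by \eqref{F2} a word of length at least $F(n)/4$ occurs at no more than one position $\le 2n$.

(b) Let $w$ be $n$-anchored at $d$ and $n'$-anchored at $d'$, where $n'\le n$. Delete the first $n$ letters of $w$. The remaining word $y$ has length at least $F(n)/4$. It occurs at the positions $d-|y|$ and $d'-|y|$, both of which are at most $2n$. Hence $d=d'$.

(c) Let $vv$ and $v'v'$ be $n$-anchored at $d$, with $|v|\le|v'|$. Since $|v|\geq F(n)/2\ge n$, both $v$ and $v'$ are suffixes of $x[0,d)$, so $v$ is a suffix of $v'$. Let $y$ be $v$ with its first $n$ letters deleted, so that $|y|\ge F(n)/4$. The first halves of the two squares show that $y$ is a suffix of both $x[0,d-|v|)$ and $x[0,d-|v'|)$. These two occurrences are at positions at most $d-2|v|+n\le 2n$. Hence $|v|=|v'|$, and $v=v'$.
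\end{proof}

Put $M_0=2$ and $M_{i+1}=F(F(M_i))$, and for $k\ge0$ let
\[R_k=M_{5k},\qquad N_k=M_{5k+1}.\]
The {\it level} of an integer $n$ is $\ell(n)=k$ if $N_k\le n<N_{k+1}$, and $\ell(n)=0$ if $n<N_0$. We have $R_k\ge k+2$ and $N_k\ge100R_k$. Also $N_k\ge F(10R_k)\ge F(3R_k)+7R_k$, so
\begin{equation}\label{A}
x[a,d)\text{ is $3R_k$-anchored at $d$ whenever $a\le3R_k$ and $d\ge N_k-R_k$.}
\end{equation}

Let $d\ge N_0$ and $k=\ell(d)$. Set $r(d)=2R_k$ if $x[a,d)$ is a square for some $a\le2R_k$, and $r(d)=R_k$ otherwise. By \eqref{A} and Lemma~\ref{anchor}(c),
\begin{equation}\label{margin}
x[a,d)\text{ is not a square when } r(d)<a\le r(d)+R_k.
\end{equation}
Define
\[S_d=\{\,t\,x[a,d):\ |t|\le r(d),\ 0\le a\le r(d)\,\}.\]
Each word of $S_d$ has length within $r(d)$ of $d$, where $r(d)\le d/50$, and is $r(d)$-anchored at $d$. By Lemma~\ref{anchor}, the sets $S_d$ are pairwise disjoint and each contains at most one square.

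A word is {\it special} if it lies in some $S_d$, and {\it plain} if it is neither special nor a square. A special word anchored at $d$ necessarily lies in $S_d$. By Lemma~\ref{anchor}(a), the least period of a special word tends to infinity with its length.

\medskip\noindent{\it The colouring.}
A pair $(a,d)\in\nats^2$ is {\it marked} if the longest common suffix of $x[0,a)$ and $x[0,d)$ has least period greater than $2\ell(a)$.

\begin{lemma}\label{isol}
If $(a,d)$ and $(a',d)$ are marked and $a<a'$, then $a'-a>2\ell(a)$.
\end{lemma}

\begin{proof}
The shorter of the two common suffixes is a suffix of both $x[0,a)$ and $x[0,a')$, so it has period $a'-a$. Its least period exceeds $2\ell(a)$.
\end{proof}

A word is {\it early} if it equals $x[a,d)$ with $d\ge N_0$ and $a\le r(d)$. It then lies in $S_d$, so it determines the pair $(a,d)$. We call an early word {\it marked} if this pair is marked. A word $w\in S_d$ is {\it composite} if
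\begin{equation}\label{comp}
\begin{gathered}
w=w'\,x[c,d),\quad\text{where $w'$ is a marked early word,}\\
|w'|\le\ell(d-|w|),\quad\text{and $(c,d)$ is marked.}
\end{gathered}
\end{equation}
For a special word $w$, put
\[\psi(w)=\begin{cases}
1&\text{if $w$ is early and not marked, or composite and not early;}\\
0&\text{otherwise.}
\end{cases}\]
Finally, working modulo $2$, define
\begin{equation}\label{E}
\varphi(w)=\begin{cases}
\ell(|w|)&\text{if $w$ is plain;}\\
\varphi(v)+1&\text{if $w=vv$ and $w$ is not special;}\\
\psi(w)+\eta_d&\text{if $w\in S_d$.}
\end{cases}
\end{equation}
Here $\eta_d=0$ if $S_d$ contains no square. If $S_d$ contains a square $vv$, we choose $\eta_d$ so that $\varphi(vv)=\varphi(v)+1$. In that case $v$ is shorter than every word of $S_d$, so \eqref{E} is a valid definition by induction on length. By construction,
\begin{equation}\label{sq}
\varphi(vv)\ne\varphi(v)\quad\text{for every }v\in\A^+.
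\end{equation}

\medskip\noindent{\it Existence of long terms.}
Suppose for a contradiction that $x=g_0u_1g_1u_2\cdots$ is a pairwise monochromatic $h$-factorisation, of colour $\kappa$. By \eqref{sq}, its terms are pairwise distinct, so their lengths tend to infinity. Each term comes with an occurrence $x[a,d)$ given by the factorisation. We call the term {\it dominant} if this occurrence satisfies $d\ge N_0$ and $a\le r(d)$.

\begin{lemma}\label{growth}
For every sufficiently large $k$ with $k\not\equiv\kappa\pmod 2$, there is a dominant term $x[a,d)$ with $a\le R_{k+1}$ and $d\ge N_k$.
\end{lemma}

\begin{proof}
Let $k$ be large; in particular $|u_1|\le R_k$. Write $T_i=M_{5k+i}$, so that $T_1=N_k$, $T_5=R_{k+1}$ and $T_6=N_{k+1}$. For $1\le i\le4$, let $w_i$ be the first term of length at least $T_i$.

The terms before $w_i$ are distinct binary words of length less than $T_i$. There are fewer than $2^{T_i}$ of them, and their total length is less than $T_i2^{T_i}$. Apart from a fixed finite set of exceptions, the gaps before $w_i$ therefore have length at most $h(T_i2^{T_i})$. By \eqref{F1}, for large $k$,
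\begin{equation}\label{pos}
\text{the term $w_i$ starts at a position at most $F(T_i)$.}
\end{equation}
Consequently, if $|w_i|\ge T_{i+1}=F(F(T_i))$, then $w_i$ is $F(T_i)$-anchored.

\smallskip
{\it Step 1: the terms are not all powers of one primitive word $\rho$.}
Suppose they are. Among their exponents, let $\lambda$ be the least $2$-adic valuation, attained by the term $u$. Take any large $k$, of either parity. Since $w_2$ has period $|\rho|$, Lemma~\ref{anchor}(a) shows that it is not $F(T_2)$-anchored. Hence $T_2\le|w_2|<T_3$.

The term $u$ precedes $w_2$, so both $w_2$ and $uw_2$ have colour $\kappa$. One of them equals $\rho^{2^\lambda f}$ with $f$ odd. The word $v=\rho^f$ is not a square, and for large $k$
\[N_k\le T_2/2^\lambda\le|v|<2T_3<N_{k+1}.\]
As $v$ has period $|\rho|$, it is not special when $k$ is large. So $v$ is plain, and \eqref{sq} gives $\kappa\equiv k+\lambda\pmod2$. This cannot hold for two consecutive values of $k$.

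\smallskip
In Steps 2 and 3 we assume $k\not\equiv\kappa\pmod 2$. Thus no word of colour $\kappa$ with length in $[N_k,N_{k+1})$ is plain.

\smallskip
{\it Step 2: if $|w_i|\ge T_{i+1}$ for some $i\le4$, the conclusion of the lemma holds for $k$.}
Let $w=w_i=x[a,d)$ and $n=F(T_i)$. Then $a\le n\le R_{k+1}$ and $d\ge N_k$, so it suffices to prove $a\le r(d)$. This is clear if $\ell(d)>k$. Suppose then that $\ell(d)=k$ and $a>r(d)$.

Both $w$ and $u_1w$ have colour $\kappa$ and are $n$-anchored at $d$. Their lengths lie in $[N_k,d]$, so neither is plain. Since $|w|<d-r(d)$, the word $w$ is not in $S_d$, and hence is not special. So $w$ is a square, and \eqref{margin} gives $a>r(d)+R_k$. Then $|u_1w|<d-r(d)$, so $u_1w$ is also a square. This contradicts Lemma~\ref{anchor}(c).

\smallskip
{\it Step 3: if $|w_i|<T_{i+1}$ for all $i\le4$, then every word of}
\[W=\{w_4\}\cup\{uw_4:\ u\text{ is a term preceding }w_4,\ |u|<T_3\}\]
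{\it is a square.}
These words have colour $\kappa$ and lengths in $[T_4,2T_5)$, so none is plain. It remains to show that none is special.

Suppose that one of them lies in $S_d$. Then $d<3T_5<N_{k+1}$, so $r(d)\le2R_k$. Deleting fewer than $T_3$ initial letters from this word, we obtain $w_4=t\,x[a,d)$ with $|t|\le2R_k$ and $a\le2R_k+T_3$. Since $|w_4|\ge F(F(T_3))$, every word of $W$ is $F(T_3)$-anchored at $d$. So at most one is a square, and all the others are special and lie in $S_d$.

In particular, $S_d$ contains one of $w_4,\,u_1w_4$ and one of $w_1w_4,\,w_2w_4$. The lengths of these two words differ by at least $N_k-R_k>2r(d)$, which is impossible in $S_d$.

\smallskip
{\it Step 4: conclusion.}
Suppose that the conclusion of the lemma fails for infinitely many $k\not\equiv\kappa\pmod 2$. By Steps 2 and 3 there are terms $v_1,v_2,\dots$ of increasing length, all squares, such that for each $i$ the word $u_iv_m$ is a square for all large $m$.

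Write $v_1=yy$, and let $\rho$ be the primitive root of $y$. For large $m$, write $v_m=zz$ and $z=z'y'$ with $|y'|=|y|$. The two halves of the square $v_1v_m$ are $yyz'$ and $y'z$. Hence $y'=y$ and $yz'=z=z'y$. Thus $v_m$ is a power of $\rho$.

Now let $u$ be any term. For arbitrarily large $e$ we have $u\rho^e=qq$ for some word $q$. For large $e$, write $q=uq'$ and $\rho^e=q'q$. Then $q'$ begins with $\rho$, so $q$ begins with $u\rho$, and $\rho$ occurs in $\rho^e$ at position $|q'|+|u|=|q|$. Therefore $|\rho|$ divides $|q|$, and also $|u|=2|q|-e|\rho|$. As $q$ is a suffix of $\rho^e$ and $u$ is a prefix of $q$, the term $u$ is a power of $\rho$. This contradicts Step~1.
\end{proof}

By Lemma~\ref{growth} there are infinitely many dominant terms. List them in order as $U_j=x[a_j,d_j)$ for $j\geq 1$. They are early words, and $a_j\to\infty$. For $i<j$ we have $|U_i|\le a_j\le r(d_j)<|U_j|$. So $U_j$ and $U_iU_j$ both lie in $S_{d_j}$, and since they have the same colour,
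\begin{equation}\label{same}
\psi(U_iU_j)=\psi(U_j)\qquad(i<j).
\end{equation}
If $U_iU_j$ is early, then it equals $x[a_j-|U_i|,d_j)$, and so $U_i$ is a suffix of $x[0,a_j)$.

For large $j$, apply Lemma~\ref{growth} to the $k\in\{\ell(d_j)+1,\ell(d_j)+2\}$ with $k\not\equiv\kappa\pmod 2$. The resulting dominant term ends after $d_j$, so it comes after $U_j$. Hence $a_{j+1}\le R_{k+1}<N_{k+1}$, and
\begin{equation}\label{close}
\ell(a_{j+1})\le\ell(d_j)+2.
\end{equation}

\medskip\noindent{\it The contradiction.}
We show first that almost all the $U_j$ are unmarked, and then that one of the remaining terms is marked after all.

\begin{lemma}\label{unmarked}
Only finitely many $U_j$ are marked.
\end{lemma}

\begin{proof}
Otherwise fix a marked $U_i$, and choose a marked $U_j$ with $j>i$ so large that $s=a_j-|U_i|$ satisfies $\ell(s)\ge|U_i|$. Then $U_iU_j$ is composite. If it is early, then it equals $x[s,d_j)$, and it is not marked, by Lemma~\ref{isol}, because $(a_j,d_j)$ is marked. In either case $\psi(U_iU_j)=1$. But $\psi(U_j)=0$, contradicting \eqref{same}.
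\end{proof}

Discard finitely many $U_j$ and renumber, so that no $U_j$ is marked and \eqref{close} holds for all $j$. By \eqref{same}, each $U_iU_j$ with $i<j$ is early or composite.

By a diagonal argument there is an infinite set $L$ of indices such that, for each $i$, one of the following holds: either $U_iU_m$ is early for all large $m\in L$, or it is not early for any large $m\in L$. Let $I$ be the set of indices $i$ of the second kind. Passing to an infinite subset of $L$ does not change $I$. If $i<j$ and $i,j\notin I$, then $U_i$ and $U_j$ are both suffixes of $x[0,a_m)$ for large $m\in L$. Hence
\begin{equation}\label{suffix}
U_i\text{ is a suffix of }U_j\qquad(i<j,\ \ i,j\notin I).
\end{equation}

\begin{lemma}\label{finite}
The set $I$ is finite.
\end{lemma}

\begin{proof}
Suppose that $I$ is infinite. For $i\in I$ and large $m\in L$, choose a decomposition $U_iU_m=w'x[c,d_m)$ as in \eqref{comp}, and write $c=c(i,m)$. Then
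\[a_m-|U_i|<c(i,m)\le a_m+\ell(a_m).\]
Fix $i<i'$ in $I$. For large $m\in L$, both $c(i,m)$ and $c(i',m)$ have level at least $\ell(a_m)-1$. They differ by at most $\ell(a_m)+|U_{i'}|\le2(\ell(a_m)-1)$, so they are equal by Lemma~\ref{isol}.

Put $\delta_m=c(\min I,m)-a_m$. These integers are bounded below, and the pair $(a_m+\delta_m,d_m)$ is marked. In particular $\delta_m\ne0$, because $U_m$ is not marked. Moreover, for each $i\in I$ and all large $m\in L$,
\begin{equation}\label{prefix}
\text{the prefix of $U_iU_m$ of length $|U_i|+\delta_m$ is a marked early word.}
\end{equation}
After shrinking $L$, we may assume that along $L$ either $\delta_m\to\infty$ or $\delta_m$ is a constant $\delta\neq 0$.

\smallskip
{\it Case 1: $\delta_m\to\infty$.}
Fix $i<i'$ in $I$. Then choose $i''>i'$ in $I$ so large that
\[2\ell(|U_{i''}|-|U_{i'}|)\ge|U_{i'}|-|U_i|.\]
Let $m\in L$ be large and put $t=x[a_m,a_m+\delta_m)$. By \eqref{prefix} we have three marked early words
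\[U_it=x[b,e),\qquad U_{i'}t=x[b',e'),\qquad U_{i''}t=x[b'',e'').\]
Since $e\ge\delta_m$ is large, we have $|U_i|\le R_{\ell(e)}$. So $t=x[b+|U_i|,e)$ is anchored at $e$, by \eqref{A}. In the same way $t$ is anchored at $e'$ and at $e''$, whence $e=e'=e''$. It follows that
\[b-b'=|U_{i'}|-|U_i|>0\qquad\text{and}\qquad b'\ge b'-b''=|U_{i''}|-|U_{i'}|.\]
Thus $0<b-b'\le2\ell(b')$, contradicting Lemma~\ref{isol}.

\smallskip
{\it Case 2: $\delta_m=\delta$ and $L\cap I$ is finite.}
Fix $i\in L\setminus I$ with $\per(U_i)>|\delta|$, and let $m\in L$ be large. Then $U_i$ is a suffix of $x[0,a_m)$, and by \eqref{suffix} it is a suffix of $x[0,d_m)$. Since $(a_m+\delta,d_m)$ is marked, the words $x[0,a_m+\delta)$ and $x[0,d_m)$ have a common suffix of length greater than $2\ell(a_m+\delta)\ge|U_i|$. So $U_i$ is also a suffix of $x[0,a_m+\delta)$. It therefore has period $|\delta|$, a contradiction.

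\smallskip
{\it Case 3: $\delta_m=\delta$ and $L\cap I$ is infinite.}
Replace $L$ by an infinite subset of $L\cap I$ along which the factor of $x$ between positions $a_m$ and $a_m+\delta$ is a fixed word $y$, of length $|\delta|$. Take a large $i\in L$, and write $a=a_i$ and $d=d_i$. Then $(a+\delta,d)$ is marked.

Let $w'=x[b,e)$ be the marked early word given by \eqref{prefix} for this $i$ and a large $m\in L$. We claim that $e=d+\delta$.
\begin{itemize}
\item If $\delta<0$, then $U_i=w'y$. So $w'=x[a,d+\delta)$, which is anchored at $d+\delta$ by \eqref{A}. It is also anchored at $e$.
\item If $\delta>0$, then $w'=U_iy$. So $U_i=x[b,e-\delta)$, which is anchored at $e-\delta$ by \eqref{A}. It is also anchored at $d$.
\end{itemize}
In both cases the claim follows from Lemma~\ref{anchor}(b), and comparing lengths gives $b=a$. Thus $(a,d+\delta)$ is marked, and the factor of $x$ between positions $d$ and $d+\delta$ is $y$.

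Let $\alpha$ be the shorter of $x[0,a)$ and $x[0,a+\delta)$, and let $\beta$ be the shorter of $x[0,d)$ and $x[0,d+\delta)$. The longer ones are $\alpha y$ and $\beta y$. Let $V$ be the longest common suffix of $\alpha y$ and $\beta$, and let $V'$ be that of $\alpha$ and $\beta y$. Because $(a+\delta,d)$ and $(a,d+\delta)$ are marked, both $V$ and $V'$ have least period greater than $2\ell(a-|\delta|)$.

Now $Vy$ and $V'$ are both suffixes of $\beta y$. The shorter of them is a suffix of both $\alpha yy$ and $\alpha$, so it has period $2|\delta|$. Hence $|\delta|>\ell(a-|\delta|)$, which is false for large $i$.
\end{proof}

We can now finish the proof of Theorem~\ref{M}. By Lemma~\ref{finite}, choose $j$ with $j,j+1\notin I$. Put $k=\ell(d_j)$ and $V=x[3R_k,d_j)$. Since $a_j\le2R_k$, the word $V$ is obtained from $U_j$ by deleting at least $R_k$ initial letters. By \eqref{A}, Lemma~\ref{anchor}(a) and \eqref{close},
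\[\per(V)>6R_k\ge2(k+2)\ge2\ell(a_{j+1}).\]

The word $U_jU_{j+1}$ is early or composite. In either case it becomes a suffix of $x[0,d_{j+1})$ after deleting at most $\ell(a_{j+1})\le k+2\le R_k$ initial letters. Hence $VU_{j+1}$ is a suffix of $x[0,d_{j+1})$, and so $V$ is a suffix of $x[0,a_{j+1})$. By \eqref{suffix}, $V$ is also a suffix of $x[0,d_{j+1})$. Therefore $U_{j+1}$ is marked. This contradiction completes the proof.
\end{proof}

We turn to the consequences of Theorem~\ref{M}. The first is the theorem of \cite{ILZ} with the optimal number of colours.

\begin{corollary}\label{C1}
For $x\in\A^\nats$, the following are equivalent:
\begin{enumerate}
\item[i)] $x$ is eventually periodic.
\item[ii)] For every $2$-colouring of $\A^+$, some suffix of $x$ has a super-monochromatic factorisation.
\item[iii)] For every $2$-colouring of $\A^+$, some suffix of $x$ has a pairwise monochromatic factorisation.
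\end{enumerate}
\end{corollary}

\begin{proof}
The first paragraph of the proof of Theorem~\ref{M} shows that i) implies ii), and ii) clearly implies iii). Theorem~\ref{M} with $h=0$ shows that iii) implies i).
\end{proof}

The next corollary answers the second part of Question~\ref{Q}.

\begin{corollary}\label{C2}
Let $x\in\A^\nats$ be aperiodic. There is a $2$-colouring of $\A^+$ for which no gapped factorisation of $x$ with bounded gaps is pairwise monochromatic. In particular, none is super-monochromatic.
\end{corollary}

\begin{proof}
A gapped factorisation with bounded gaps is an $h$-factorisation for $h(n)=n$.
\end{proof}

\begin{remark}\label{sharp}
None of the requirements in Theorem~\ref{M} can be dropped.

(a) {\it The words $u_iu_j$ are needed}, and those with $j=i+1$ are not enough. As recalled in the introduction, for any word and any finite colouring, some suffix has a factorisation in which all consecutive products have the same colour.

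(b) {\it The words $u_i$ are needed.} In the Thue-Morse word the letter $0$ occurs with bounded gaps. Taking $u_j=0$ for all $j$ makes all the products $u_iu_j$ equal.

(c) {\it A bound $h$ is needed.} Let $\A$ be finite, let $x\in\A^\nats$ be arbitrary, and fix a finite colouring. By compactness there is an infinite word $x'$ all of whose factors occur infinitely often in $x$. A result of Nguyen Van Th\'e and Zamboni (see \cite[Proposition~2]{W} and \cite[Section~1]{ILZ}) states that some infinite word, all of whose factors are factors of $x'$, has a super-monochromatic factorisation. Its terms occur infinitely often in $x$. Choosing disjoint occurrences of them from left to right gives a super-monochromatic gapped factorisation of $x$.
\end{remark}

\begin{remark}
For aperiodic $x$, the product of our colouring with that of \cite{WZ} is a $4$-colouring for which $x$ has neither a monochromatic factorisation nor a pairwise monochromatic $h$-factorisation. Two colours cannot always achieve both.

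To see this, let $x$ be the image of the Thue-Morse word under $0\mapsto00$, $1\mapsto1$, and let $h(n)=n$. The word $x$ factors over $\{0,1\}$ and over $\{00,1\}$. So a $2$-colouring with no monochromatic factorisation of $x$ gives $0$ and $00$ the same colour. Taking $u_j=0$ for all $j$ then gives a pairwise monochromatic $h$-factorisation.
\end{remark}

The example in Remark~\ref{sharp}(b) uses gaps. We have not determined whether the words $u_i$ can be omitted for ordinary factorisations of suffixes, that is, in part iii) of Corollary~\ref{C1}.

\section{Theorem~\ref{M} in terms of ultrafilters}

Let $\beta\A^+$ be the space of ultrafilters on $\A^+$, with the semigroup operation extending concatenation. We need two standard facts from \cite{HS}. First, every subsemigroup of $\A^+$ belongs to some idempotent of $\beta\A^+$. Second, every member of an idempotent contains all the products $u_{i_1}\cdots u_{i_k}$, with $k\geq 1$ and $i_1<\cdots<i_k$, of some infinite sequence $(u_i)$.

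For $x\in\A^\nats$ and $h:\nats\to\nats$, let $\U_h(x)$ be the set of $p\in\beta\A^+$ with the following property: for each $A\in p$, there is an $h$-factorisation of $x$ such that all the words $u_i$ and $u_iu_j$ $(i<j)$ belong to $A$.

\begin{thm}\label{UF}
Let $x\in\A^\nats$ and $h:\nats\to\nats$. The following are equivalent:
\begin{enumerate}
\item[i)] $x$ is eventually periodic.
\item[ii)] Some idempotent of $\beta\A^+$ lies in $\U_h(x)$.
\item[iii)] $\U_h(x)$ is non-empty.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $x=v\rho^\omega$, and let $p$ be an idempotent containing $B=\{\rho^e:e\ge1\}$. For each $A\in p$, the set $A\cap B$ contains all the ordered finite products of some sequence $(u_i)$. Each $u_i$ is a power of $\rho$, so $x=vu_1u_2\cdots$. Hence $p\in\U_h(x)$, and i) implies ii). Clearly ii) implies iii).

Finally, let $p\in\U_h(x)$. For any $2$-colouring of $\A^+$, one of the two colour classes belongs to $p$, so $x$ has a pairwise monochromatic $h$-factorisation. By Theorem~\ref{M}, $x$ is eventually periodic.
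\end{proof}

\end{document}
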